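\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

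\title[Sharp well-posedness of a model for Alzheimer's disease]{Sharp conditions for existence and uniqueness in a mathematical model for Alzheimer's disease}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transport equations with jumps; Smoluchowski equations; Osgood conditions; mathematical models of Alzheimer's disease}

\begin{document}

\begin{abstract}
We study a model for Alzheimer's disease, analysed by Bertsch, Franchi, Tesi and Tosin, which couples a transport equation with jumps to a Smoluchowski system with diffusion. The regularity of the data is measured by three moduli of continuity. We find an integral condition on the moduli which is necessary and sufficient for existence, and a second one which is necessary and sufficient for well-posedness. For the moduli $s|\log s|^{\alpha_i}$, existence holds for all data exactly when $\alpha_1\le1$ and $\alpha_3\le2$, and well-posedness exactly when, in addition, $\alpha_2\le2$ and $\alpha_2+\alpha_3\le3$. In particular Peano's theorem fails for this system. The positive results cover the jump kernel and the nonlocal deterioration rate proposed in the model. Their proof rests on a duality estimate in a scale of weighted Wasserstein norms.
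\end{abstract}

\maketitle

\section{Introduction}

Bertsch, Franchi, Marcello, Tesi and Tosin \cite{BFMTT} introduced a macroscopic description of Alzheimer's disease in which the aggregation of beta-amyloid (A$\beta$) and the deterioration of neurons drive each other. The well-posedness of the resulting system was studied in \cite{BFTT} under Lipschitz hypotheses. Here we determine exactly how much regularity of the data is needed for existence, and how much for uniqueness.

We first recall the model. The set $\Omega\subset\R^n$ is a region of the brain. For $i<N$, $u_i(x,t)$ is the concentration of soluble A$\beta$ polymers of length $i$, and $u_N$ is that of the plaques. The state of a neuron is a number $a\in[0,1]$, with $0$ for healthy and $1$ for dead. The probability measure $f_{x,t}$ is the distribution of this state at the point $x$ and time $t$. Neurons deteriorate at the rate
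\begin{equation}\label{velocity}
v[f,u]_x(a,t)=\int_\Omega\int_{[0,1]}\cG(x,y,t,a,b)\,df_{y,t}(b)\,\kappa_x(dy)+\cS(x,t,a,u(x,t)).
\end{equation}
The first term accounts for the influence of damaged neighbours, the second for the toxicity of A$\beta$. Neurons also jump, with frequency $\lambda(x,t)$, from the state $b$ to a state with law $P_{x,t}(b,\cdot)$, and they produce monomers. These two effects are described by
$$
J[f]=\lambda\Big(\int P(b,\cdot)\,df(b)-f\Big),\qquad \cF[f]=\int F\,df,\quad F(a)=C_\cF(\mu_0+a)(1-a).
$$
In $Q_T=\Omega\times(0,T]$ the system reads
\begin{equation}\label{system}
\begin{cases}
\partial_tf+\partial_a(f\,v[f,u])=J[f]\\
\eps\partial_tu_1-d_1\Delta u_1=\cF[f]-u_1\sum_{j=1}^Na_{1,j}u_j-\sigma_1u_1\\
\eps\partial_tu_i-d_i\Delta u_i=\frac12\sum_{j=1}^{i-1}a_{j,i-j}u_ju_{i-j}-u_i\sum_{j=1}^Na_{i,j}u_j-\sigma_iu_i&(1<i<N)\\
\eps\partial_tu_N=\frac12\sum_{j+k\ge N,\ j,k<N}a_{j,k}u_ju_k,
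\end{cases}
\end{equation}
with the conditions
\begin{equation}\label{IBC}
f_{x,0}=(f_0)_x,\quad u(\cdot,0)=u_0,\quad \partial_nu_i=0\text{ on }\partial\Omega_0,\quad \partial_nu_i=-\gamma_iu_i\text{ on }\partial\Omega_1\quad(i<N).
\end{equation}
The coefficients proposed in the model are
\begin{equation}\label{model}
\cG=C_\cG(b-a)^+,\quad \cS=C_\cS(1-a)\Big(\sum_{i<N}iu_i-\overline U\Big)^+,\quad P(b,\cdot)\text{ uniform on }\big[b,\tfrac{1+b}2\big].
\end{equation}
Moreover $\kappa_x(dy)=h(|x-y|)\,dy$ for a probability density $h(|\cdot|)$, or $\kappa_x=\delta_x$ in the local limit.

Theorem 2.4 of \cite{BFTT} asserts existence and uniqueness when $\kappa_x=\delta_x$, $\cG$ and $\cS$ are Lipschitz, and $P(b,\cdot)$ has a density which is Lipschitz on $[0,1]^2$ and vanishes for $a<b$. The last hypothesis, $(H_6)$ in the arXiv version of \cite{BFTT}, needs repair, because no probability density on $[0,1]$ vanishes for all $a<1$. If the support condition is deleted, that theorem becomes a special case of ours. The kernel in \eqref{model} has an unbounded, discontinuous density, and it is not covered by \cite{BFTT} even after this repair.

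We use three moduli of continuity. The first, $\omega_1$, controls $\cG$ and the \emph{length} of the jumps. The second, $\omega_2$, controls the dependence of $\cS$ on $u$. The third, $\omega_3$, controls the \emph{probability} of the jumps. Our main result, Theorem \ref{main}, states that solutions exist for all data if and only if
\begin{equation}\label{E}
\int_0^1\frac{ds}{\omega_1(s)+\sqrt{s\,\omega_3(s)}}=\infty,\tag{E}
\end{equation}
and that the problem is well posed for all data if and only if
\begin{equation}\label{U}
\int_0^1\frac{ds}{\omega_1(s)+\sqrt{s\,\omega_2(s)}+\sqrt{s\,\omega_3(s)}+\sqrt[3]{s\,\omega_2(s)\,\omega_3(s)}}=\infty.\tag{U}
\end{equation}
Both conditions are weaker than Osgood's condition for $\omega_1+\omega_2+\omega_3$. The cube root comes from a feedback loop of length three: a displacement of the neurons changes the mass that jumps, this mass changes the production of A$\beta$, and A$\beta$ displaces the neurons.

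Let us place these results in the literature. A well-posedness result for a version of the model which includes the tau protein is presented in \cite{Tesi}. Transport equations with sources in spaces of measures are treated under Lipschitz hypotheses in \cite{CCC,CCGU}. Osgood-type arguments are used in \cite{IS} for nonlocal continuity equations and in \cite{Erny} for McKean--Vlasov equations with jumps. The square roots in \eqref{U} are analogous to the second-order Osgood conditions for Vlasov equations \cite{HM,CISS}. The idea of adapting the weights in a Wasserstein distance to the size of the error is taken from \cite{Iac}, and our duality argument is of the kind used for one-sided Lipschitz fields in \cite{BJ}.

For systems with a non-diffusing component, D\'\i az and Vrabie \cite{DV} proved existence under a Lipschitz or structural hypothesis on that component. It is classical that Peano's theorem fails for abstract equations in infinite dimensions \cite{Dieu,God}. Our example of nonexistence has the specific form \eqref{system}. Its obstruction, forced oscillation at every scale, was suggested by games with a continuum of players and no pure equilibrium \cite{KRS}. We know of no earlier necessary condition for \eqref{system}.

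Section \ref{sec2} contains the hypotheses and the main result. In Section \ref{sec3} we study the two parts of the system separately, and in Section \ref{sec4} we prove that \eqref{E} and \eqref{U} are sufficient. Their necessity is proved in Sections \ref{sec5} and \ref{sec6}. The weighted norms are discussed in Appendix \ref{app}.

We add two comments on the scope of the necessity statements. They concern classes of data, so a particular problem may be well posed although its moduli violate \eqref{U}. Furthermore, both counterexamples use jump kernels with atoms, and the one to existence has coefficients which depend measurably on $x$ and $t$.

\section{Problem statement and main results}\label{sec2}

We denote by $X$ the compact space of probability measures on $[0,1]$ with the Wasserstein distance $\cW_1$. We write $\pair\phi\mu=\int\phi\,d\mu$ and $P\phi(b)=\int\phi(a)\,P(b,da)$, and we use the maximum norm in $\R^N$.

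A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is subadditive, and for $0<s\le1$ and $d\ge0$
\begin{equation}\label{concave}
L\min\{d,s\}\le\omega(d)\le L(d+s),\qquad\text{where }L=\omega(s)/s\ge1.
\end{equation}

\subsection{Hypotheses on the data}
Given moduli $\omega_1,\omega_2,\omega_3$, we call the data \emph{admissible} if the following conditions hold for some $M\ge1$, uniformly in the variables which are not displayed.
\begin{itemize}
\item[$(H_1)$] $\Omega$ is bounded and open. Its boundary is smooth and is the disjoint union of the closed, possibly empty, sets $\partial\Omega_0$ and $\partial\Omega_1$. Moreover $N\ge2$, the constants $T,\eps,C_\cF,\mu_0,d_i,\sigma_i,\gamma_i,a_{i,j}$ are positive, $u_0\in C(\overline\Omega;[0,\infty)^N)$, and $f_0:\Omega\to X$ is Borel.
\item[$(H_2)$] $\lambda$ is Borel and $0\le\lambda\le M$. The $\kappa_x$ form a Borel family of positive measures of mass at most $1$, and $|E|=0$ implies $\kappa_x(E)=0$ for a.e.\ $x$.
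\item[$(H_3)$] $\cG$ and $\cS$ are Borel, bounded by $M$, uniformly continuous in $a$, nonnegative at $a=0$ and nonpositive at $a=1$. For $a\ge a'$,
$$\cG(a,b)-\cG(a',b)\le M\omega_1(a-a'),\qquad \cS(a,u)-\cS(a',u)\le M\omega_1(a-a').$$
\item[$(H_4)$] $|\cG(a,b)-\cG(a,b')|\le M\omega_1(|b-b'|)$ and $|\cS(a,u)-\cS(a,u')|\le M\omega_2(|u-u'|)$.
\item[$(H_5)$] $(x,t,b)\mapsto P_{x,t}(b,\cdot)\in X$ is Borel, and for every Lipschitz function $\phi$
$$|P\phi(b)-P\phi(b')|\le M\big[\Lip\phi\;\omega_1(|b-b'|)+\osc\phi\;\omega_3(|b-b'|)\big].$$
\end{itemize}
The conditions on $\cS$ are only required for $u$ in bounded sets, and $M$ may depend on the set.

The inequalities in $(H_3)$ are automatic if $\cG$ and $\cS$ are nonincreasing in $a$, as they are in \cite{BFTT}. Hypothesis $(H_5)$ holds if $b\mapsto P(b,\cdot)$ has modulus $\omega_1$ for $\cW_1$, or modulus $\omega_3$ in total variation. In particular a Lipschitz density satisfies it with linear moduli.

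\subsection{Main result}
We use the notion of solution of \cite[Definition 2.2]{BFTT}.

\begin{definition}\label{defsol}
A pair $(f,u)$ is a \emph{solution} of \eqref{system}--\eqref{IBC} in $[0,T]$ if
\begin{itemize}
\item[$(i)$] $f:\Omega\times[0,T]\to X$ is Borel, and continuous in $t$ for a.e.\ $x$;
\item[$(ii)$] $u\in C(\overline Q_T;[0,\infty)^N)$ solves its equations in \eqref{system}--\eqref{IBC}, in the weak $L^2(0,T;H^1(\Omega))$ sense for $i<N$ and pointwise for $i=N$;
\item[$(iii)$] for a.e.\ $x$, all $\tau\in[0,T]$ and all $\phi\in C^1([0,1]\times[0,T])$, with $v=v[f,u]_x$,
\begin{equation}\label{weak}
\pair{\phi(\cdot,\tau)}{f_{x,\tau}}-\pair{\phi(\cdot,0)}{(f_0)_x}=\int_0^\tau\pair{\partial_t\phi+v\,\partial_a\phi+\lambda(P\phi-\phi)}{f_{x,t}}\,dt .
\end{equation}
\end{itemize}
Solutions which agree for a.e.\ $x$ are identified.
\end{definition}

The distance between two solutions at time $t$ is $Y(t)+U(t)$, where
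$$Y(t)=\esssup_x\cW_1(f^1_{x,t},f^2_{x,t}),\qquad U(t)=\max_x|u^1(x,t)-u^2(x,t)|.$$

\begin{theorem}\label{main}
Let $\omega_1,\omega_2,\omega_3$ be moduli.
\begin{itemize}
\item[(a)] Problem \eqref{system}--\eqref{IBC} has a solution in $[0,T]$ for all admissible data if and only if \eqref{E} holds.
\item[(b)] It has exactly one solution in $[0,T]$ for all admissible data if and only if \eqref{U} holds. In that case the solution depends continuously on $(f_0,u_0)$ in the distance $Y+U$, uniformly in $t\in[0,T]$. If the moduli are linear, then $(Y+U)(t)\le e^{Ct}(Y+U)(0)$, with $C$ uniform for $u_0$ in bounded sets.
\end{itemize}
\end{theorem}

Thus existence requires nothing but uniform continuity of $\cS$ in $u$. Taking $\omega_i(s)$ comparable to $s|\log s|^{\alpha_i}$ near $0$, with $\alpha_i\ge0$, gives the ranges stated in the abstract.

\begin{corollary}
Assume $(H_{1-2})$ and \eqref{model}, with $P(1,\cdot)=\delta_1$. Then problem \eqref{system}--\eqref{IBC} has a unique solution in $[0,T]$, which is a locally Lipschitz function of the initial data. This applies to both the local and the nonlocal deterioration rate.
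\end{corollary}

\begin{proof}
The measure $P(b,\cdot)$ is the law of $b+(1-b)\xi$, with $\xi$ uniform on $[0,\frac12]$. Hence $\Lip P\phi\le\Lip\phi$, and the data are admissible for linear moduli.
\end{proof}

For $0<s\le1$ we set $L_i(s)=\omega_i(s)/s$ and
$$r_0(s)=\max\{L_1,L_3^{1/2}\},\qquad r(s)=\max\{L_1,L_2^{1/2},L_3^{1/2},(L_2L_3)^{1/3}\}.$$
These functions are nonincreasing and at least $1$. Conditions \eqref{E} and \eqref{U} say that $\int_0^1ds/(sr_0(s))=\infty$ and $\int_0^1ds/(sr(s))=\infty$, respectively. We also set $s_k=\exp(-2^k)$. The integral of $1/(sr)$ over $[s_{k+1},s_k]$ lies between $2^k/r(s_{k+1})$ and $2^k/r(s_k)$. Therefore, and likewise for $r_0$,
\begin{equation}\label{series}
\int_0^1\frac{ds}{s\,r(s)}=\infty\quad\Longleftrightarrow\quad\sum_k\frac{2^k}{r(s_k)}=\infty .
\end{equation}

\section{The decoupled equations}\label{sec3}

For $i<N$ let $\cT_i(t)$ be the semigroup of $\eps\partial_t-d_i\Delta$ with the boundary conditions \eqref{IBC}, and let $\cT_N(t)$ be the identity. We use the following classical facts for $i<N$ (see \cite{LSU,Nittka}). The semigroup is strongly continuous on $C(\overline\Omega)$. It has a nonnegative kernel, continuous on $\overline\Omega\times\overline\Omega\times(0,\infty)$, whose integral in the second variable is at most $1$. The unique weak solution with initial value $w_0$ and right-hand side $g\in L^\infty(Q_T)$ is $\cT_i(t)w_0+\eps^{-1}\int_0^t\cT_i(t-s)g(s)\,ds$. In particular the integral term is a compact operator from $L^\infty(Q_T)$ to $C(\overline Q_T)$.

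\begin{lemma}\label{smol}
Let $q$ be measurable with $0\le q\le\max F$. The problem for $u$, with $q$ in place of $\cF[f]$, has a unique solution in $C(\overline Q_T;[0,\infty)^N)$. These solutions are bounded uniformly in $q$ and for $u_0$ in bounded sets. For fixed $u_0$ they form a relatively compact set. Two of them satisfy
\begin{equation}\label{Uest}
U(\tau)\le U(t_0)+C\int_{t_0}^\tau\big(U(t)+\|q^1(t)-q^2(t)\|_\infty\big)\,dt\qquad(t_0\le\tau).
\end{equation}
\end{lemma}

\begin{proof}
Fix $K>\max|u_0|$ and add $ku_i$ to both sides of the $i$-th equation. For large $k$ the right-hand sides are nonnegative and Lipschitz on $[0,K]^N$. The contraction principle then gives a local nonnegative solution.

Dropping the loss terms in the original Duhamel formula, we find $u_1\le\max u_{01}+T\eps^{-1}\max F$. In the same way each $u_i$ is bounded in terms of $u_1,\dots,u_{i-1}$. So the solution is global and the right-hand sides are uniformly bounded. This gives compactness for $i<N$, and then for $i=N$ by integration in time. Subtracting the Duhamel formulae gives \eqref{Uest}, and hence uniqueness.
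\end{proof}

In the rest of this section $x$ is fixed. We regard \eqref{weak} as a linear equation for a continuous curve $f_t\in X$, with a given bounded Borel velocity $v$. We only assume that $P$ is a Borel family of probability measures. Test functions independent of $t$ show that
\begin{equation}\label{timelip}
\cW_1(f_t,f_{t'})\le(\sup|v|+M)|t-t'| .
\end{equation}

\begin{lemma}\label{linear}
Let $v$ be Lipschitz in $a$, uniformly in $t$, with $v(0,t)\ge0\ge v(1,t)$. Then \eqref{weak} has a solution. It is Borel in $(x,t)$ if the data are Borel in $x$.
\end{lemma}

\begin{proof}
The flow $A_{s,t}$ of $v$ maps $[0,1]$ into itself for $s\le t$. Consider the equation
$$f_t=e^{-\int_0^t\lambda}(A_{0,t})_\#f_0+\int_0^t\lambda(s)\,e^{-\int_s^t\lambda}(A_{s,t})_\#\Big(\int P_s(b,\cdot)\,df_s(b)\Big)ds .$$
It is a Volterra equation with kernel bounded by $M$ in total variation. Its Neumann series therefore converges to a positive measure, which is Borel in all parameters. The total mass solves a scalar Volterra equation whose only bounded solution is $1$. We obtain \eqref{weak} by differentiating $e^{-\int_s^t\lambda}\phi(A_{s,t}(a),t)$ in $t$ and using Fubini's theorem.
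\end{proof}

For $R\ge1$ and a difference $\mu$ of two probability measures we set
$$\cB_R=\{\phi:\ \Lip\phi\le R,\ \osc\phi\le1\},\qquad\|\mu\|_R=\sup_{\phi\in\cB_R}\pair\phi\mu .$$

\begin{lemma}\label{dual}
Let $f^1,f^2$ solve \eqref{weak} with velocities $v^1,v^2$, and let $\mu=f^1-f^2$. Let $w(a,t)$ be bounded, Borel and continuous in $a$, and let $w-\ell a$ be nonincreasing in $a$ for some $\ell\ge0$. Put $e(t)=\sup_a|v^1-w|+\sup_a|v^2-w|$. Then for $t_0\le\tau$
$$\|\mu_\tau\|_R\le e^{\ell(\tau-t_0)}\|\mu_{t_0}\|_R+\int_{t_0}^\tau e^{\ell(\tau-t)}\Big[R\,e(t)+M\sup_{\phi\in\cB_R}\pair{P\phi-\phi}{\mu_t}\Big]dt .$$
\end{lemma}

\begin{proof}
Extend $w$ to $a\in\R$ by its boundary values, and by zero for $t\notin[0,T]$. Mollifying in $(a,t)$ gives smooth bounded functions $w_j$ with $\partial_aw_j\le\ell$ and $\int_0^T\sup_a|w_j-w|\,dt\to0$. Let $A_{t,\tau}$ be the flow of $w_j$, so that $0<\partial_aA_{t,\tau}\le e^{\ell(\tau-t)}$ for $t\le\tau$.

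Take $\psi\in C^1(\R)$ with $|\psi'|\le R$ and $\osc\psi\le1$, and set $\phi(a,t)=\psi(A_{t,\tau}(a))$. Then $\partial_t\phi+w_j\partial_a\phi=0$, and $e^{-\ell(\tau-t)}\phi(\cdot,t)\in\cB_R$ for $t\le\tau$. By \eqref{weak},
\begin{multline*}
\pair\psi{\mu_\tau}=\pair{\phi(\cdot,t_0)}{\mu_{t_0}}\\+\int_{t_0}^\tau\Big[\pair{(v^1-w_j)\partial_a\phi}{f^1_t}-\pair{(v^2-w_j)\partial_a\phi}{f^2_t}+\lambda\pair{P\phi-\phi}{\mu_t}\Big]dt .
\end{multline*}
We estimate each term and let $j\to\infty$. The functions $\psi$ are uniformly dense in $\cB_R$, so the result follows.
\end{proof}

\begin{corollary}\label{linuniq}
If $v$ is continuous and nonincreasing in $a$, then \eqref{weak} has at most one solution.
\end{corollary}

\begin{proof}
Take $w=v$ and $\ell=0$. The quantity $D(t)=\sup_R\|\mu_t\|_R$ is half the total variation of $\mu_t$. Since $\osc P\phi\le\osc\phi$, Lemma \ref{dual} gives $D(\tau)\le2M\int_0^\tau D\,dt$. Hence $D=0$.
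\end{proof}

\section{Existence and uniqueness}\label{sec4}

In this section we prove the sufficiency statements of Theorem \ref{main}. We call $(f,u)$ a \emph{$\rho$-solution} if it satisfies Definition \ref{defsol} with $v[f,u]$ replaced by a Borel function which differs from it by at most $\rho$.

\begin{proposition}\label{stab}
Consider two $\rho$-solutions, possibly with different initial data. There is a constant $C$, uniform for $u_0$ in bounded sets, such that for all $s\in(0,1]$ and $t_0\le\tau$
\begin{align}
(Y+U)(\tau)&\le r(s)\,e^{Cr(s)(\tau-t_0)}\big((Y+U)(t_0)+s+\rho\big),\label{stab1}\\
Y(\tau)&\le r_0(s)\,e^{Cr_0(s)(\tau-t_0)}\big(Y(t_0)+s+\rho+\omega_2(\max U)\big).\label{stab2}
\end{align}
\end{proposition}

\begin{proof}
Fix $s$. Let $r$ stand for either $r(s)$ or $r_0(s)$, and choose the weight
$$R=\max\{1,L_3/r\}.$$
In both cases $L_1\le r$, $R\le r$ and $L_3\le rR$. Put $\mu=f^1-f^2$ and $D(t)=\esssup_x\|\mu_{x,t}\|_R$. By Lemma \ref{appl}, $Y\le D\le rY$. By \eqref{timelip}, $D$ is continuous, and for a.e.\ $x$ we have $\|\mu_{x,t}\|_R\le D(t)$ for all $t$.

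Let $v^i=v[f^i,u^i]$. By $(H_4)$ and \eqref{concave}, $|\cG(a,b)-\cG(a,b')|\le Mr(|b-b'|+s)$. Lemma \ref{appl} and $(H_2)$ then give, for a.e.\ $x$,
$$|v^1-v^2|\le2M(r/R)D+Mrs+M\omega_2(U).$$
By $(H_3)$, $v^1(a,t)-v^1(a',t)\le2Mr(a-a'+s)$ for $a\ge a'$. Hence
$$w(a,t)=\min_{0\le a'\le a}\{v^1(a',t)+2Mr(a-a')\}$$
satisfies the hypotheses of Lemma \ref{dual} with $\ell=2Mr$, and $0\le v^1-w\le2Mrs$. For the velocities of the two $\rho$-solutions we obtain
$$R\,e(t)\le C\big[rD+R\omega_2(U)+r^2(s+\rho)\big].$$

Next let $\phi\in\cB_R$. Then $\osc P\phi\le1$, and by $(H_5)$
$$|P\phi(b)-P\phi(b')|\le M(RL_1+L_3)(|b-b'|+s)\le2MrR(|b-b'|+s).$$
So Lemma \ref{appl} gives $\pair{P\phi-\phi}{\mu_{x,t}}\le C(rD+r^2s)$. By Lemma \ref{dual},
\begin{equation}\label{Dest}
D(\tau)\le e^{2Mr(\tau-t_0)}D(t_0)+C\int_{t_0}^\tau e^{2Mr(\tau-t)}\big[rD+R\omega_2(U)+r^2(s+\rho)\big]dt .
\end{equation}
For $r=r_0(s)$, Gronwall's lemma now gives \eqref{stab2}.

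For $r=r(s)$ we also have $RL_2=\max\{L_2,L_2L_3/r\}\le r^2$, so that $R\omega_2(U)\le r^2(U+s)$. Moreover $|\cF[f^1]-\cF[f^2]|\le CD$. Adding $r$ times \eqref{Uest} to \eqref{Dest}, we see that $Z=D+rU$ satisfies
$$Z(\tau)\le e^{2Mr(\tau-t_0)}Z(t_0)+Cr\int_{t_0}^\tau e^{2Mr(\tau-t)}\big[Z+r(s+\rho)\big]dt .$$
Hence $Z(\tau)\le e^{Cr(\tau-t_0)}(Z(t_0)+r(s+\rho))$. Since $Y+U\le Z\le r(Y+U)$, this proves \eqref{stab1}.
\end{proof}

The next lemma shows that the factor $r$ in front of the exponential does no harm.

\begin{lemma}\label{osgood}
Let $r:(0,1]\to[1,\infty)$ be nonincreasing, with $\int_0^1ds/(sr(s))=\infty$, and let $C>0$. For every $\theta>0$ there is $\eta>0$ with the following property. If $\Delta:[0,T]\to[0,\infty)$ satisfies
$$\Delta(\tau)\le r(s)e^{Cr(s)(\tau-t_0)}(\Delta(t_0)+s+\rho)\qquad(0<s\le1,\ t_0\le\tau),$$
and if $\Delta(0)\le\eta$ and $\rho\le\eta$, then $\Delta\le\theta$ in $[0,T]$.
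\end{lemma}

\begin{proof}
Put $r_k=r(s_k)$ and $\tau_k=(2^{k-1}-\log(3r_k))^+/(Cr_k)$. If $\Delta(t_0)\le s_k$ and $\rho\le s_k$, then $\Delta(\tau)\le s_{k-1}$ for $t_0\le\tau\le t_0+\tau_k$. This is trivial when $\tau_k=0$, and otherwise it follows by taking $s=s_k$.

The indices with $\log(3r_k)>2^{k-2}$ contribute a finite amount to the divergent series in \eqref{series}. For the remaining ones $\tau_k\ge2^k/(4Cr_k)$. Thus $\sum\tau_k=\infty$. Choose $k_0$ with $s_{k_0}\le\theta$, and then $k_1$ with $\sum_{k_0<k\le k_1}\tau_k\ge T$. Put $\eta=s_{k_1}$ and apply the first observation for $k=k_1,k_1-1,\dots,k_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
Let $k\in\mathbb N$ and $t_j=jT/k$. We construct $(f^k,u^k)$ successively on the intervals $[t_j,t_{j+1}]$. On such an interval we evaluate \eqref{velocity} with $f^k_{\cdot,t_j}$ and $u^k(\cdot,t_j)$ in place of $f_{\cdot,t}$ and $u(\cdot,t)$. We then interpolate linearly in $a$ between the points $0,1/k,\dots,1$. With this velocity Lemma \ref{linear} gives $f^k$. Lemma \ref{smol} with $q=\cF[f^k]$ then gives $u^k$.

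The functions $u^k$ are uniformly bounded and equicontinuous, and \eqref{timelip} holds uniformly in $k$ and $x$. By $(H_{3-4})$ and Lemma \ref{appl}, $(f^k,u^k)$ is therefore a $\rho_k$-solution with $\rho_k\to0$. We pass to a subsequence along which $u^k\to u$ uniformly.

Assume \eqref{E}. By \eqref{stab2} and Lemma \ref{osgood}, $f^k$ is a Cauchy sequence for the distance $\max_tY(t)$. Let $f$ be its limit. For a.e.\ $x$ the approximate velocities converge uniformly to $v[f,u]_x$. This function is continuous in $a$, and so is $P\phi$ by $(H_5)$. Hence \eqref{weak} passes to the limit. By \eqref{Uest}, $u$ is the solution with source $\cF[f]$. So $(f,u)$ is a solution.

Condition \eqref{U} implies \eqref{E}. Under \eqref{U}, uniqueness and continuous dependence follow from \eqref{stab1} with $\rho=0$ and Lemma \ref{osgood}. For linear moduli $r=1$, and we let $s\to0$ in \eqref{stab1}.
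\end{proof}

\begin{remark}\label{peano}
Suppose that $\partial\Omega_1=\emptyset$, that $\kappa_x=\delta_x$, and that the other data do not depend on $x$. Then neither do $f^k$ and $u^k$, and the Arzel\`a--Ascoli theorem replaces \eqref{stab2}. So a solution independent of $x$ exists for arbitrary moduli. For the same reason, a sequence of such solutions with convergent initial data has a subsequence which converges to a solution.
\end{remark}

\section{Nonuniqueness}\label{sec5}

We now prove that \eqref{U} is necessary. The example starts from a healthy brain and uses the function $\cG$ of the model.

\begin{theorem}\label{nonuniq}
Suppose that \eqref{U} fails. Assume $(H_1)$ with $\partial\Omega_1=\emptyset$, $N\ge3$, $\mu_0<1$, $f_0=\delta_0$ and $u_0=(1,0,\dots,0)$. Let $\kappa_x=\delta_x$, $\lambda=1$ and $\cG=(b-a)^+$. Then there are admissible $\cS$ and $P$, independent of $x$ and $t$, for which \eqref{system}--\eqref{IBC} has at least two solutions. Moreover $\cS$ is nonincreasing in $a$ and vanishes at $a=1$, and $P(b,[b,1])=1$.
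\end{theorem}

\begin{proof}
Put $a_*=(1-\mu_0)/2$, so that $F(a)-F(0)\ge C_\cF a_*a$ on $[0,a_*]$. Let $\bar u(t)$ be the solution of Lemma \ref{smol} with $q=F(0)$. Since $\bar u_2'(0)>0$, there are $T_0\in(0,T]$ and a Lipschitz function $g$ on $\R$ such that $\bar u_1=g(\bar u_2)$ in $[0,T_0]$. We define
\begin{gather*}
\cS(a,u)=(a_*-a)^+\omega_2(w(u)),\qquad w(u)=\min\{1,(u_1-g(u_2))^+\},\\
P(b,\cdot)=\begin{cases}(1-\omega_3(b))\,\delta_{\min\{\omega_1(b),a_*\}}+\omega_3(b)\,\delta_{a_*}&\text{if }b\le a_*\\ \delta_b&\text{if }b\ge a_*.\end{cases}
\end{gather*}
These data are admissible because moduli are subadditive. Jumps go upwards because $\omega_1(b)\ge b$. The pair $(\delta_0,\bar u)$ is a solution in $[0,T_0]$.

For $0<\theta<a_*$, Remark \ref{peano} gives a solution $(f,u)$, independent of $x$, with initial data $(\delta_\theta,u_0)$. We shall show that, if $T_0$ is small, the support of $f_{T_0}$ stays away from $0$ uniformly in $\theta$. Letting $\theta\to0$ then gives a second solution with $f_0=\delta_0$. Both solutions extend to $[0,T]$ by Remark \ref{peano}. Below, $c$ and $C$ are positive constants independent of $\theta$ and $k$.

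\emph{Step 1: the support.} Take $\phi=((a-a_*)^+)^2$ in \eqref{weak}. Then $P\phi=\phi$, and $v(a)\le\int(b-a_*)^+df(b)$ for $a\ge a_*$. Hence $\frac d{dt}\pair\phi f\le2\pair\phi f$, and so $\supp f_t\subset[0,a_*]$.

Let $A'=v(A,t)$ with $A(0)=\theta$, and take $\phi=((A(t)-a)^+)^2$. Since $v$ is nonincreasing in $a$, we have $\partial_t\phi+v\partial_a\phi\le0$. Since jumps go upwards, $P\phi\le\phi$. Hence $\supp f_t\subset[A(t),a_*]$. With $m(y,t)=f_t([y,1])$ we have, for every $y$,
\begin{equation}\label{Aprime}
A'\ge(y-A)^+m(y,t)+(a_*-A)\,\omega_2(w(u))\ge0 .
\end{equation}

\emph{Step 2: the tails.} Use in \eqref{weak} smooth nondecreasing functions which decrease to the indicator of $[y,1]$. Since $v\ge0$,
$$m(y,t)-m(y,t_0)\ge\int_{t_0}^t\Big(\int P(b,[y,1])\,df_s(b)-m(y,s)\Big)ds\ge0 .$$
Thus $m$ is nondecreasing in $t$, and for $0\le t-t_0\le1$
\begin{equation}\label{tails}
m(y,t)\ge\frac12\int_{t_0}^t\int P(b,[y,1])\,df_s(b)\,ds .
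\end{equation}

\emph{Step 3: the monomers.} Let $q=\cF[f]-F(0)$ and $Q(t)=\int_0^tq$. By Step 1, $q\ge c\,(A+m(a_*,\cdot))$. The difference $V=u-\bar u$ satisfies $\eps V'=(q,0,\dots,0)+O(|V|)$ and $V(0)=0$. Therefore $|V|\le CQ$ and $\eps V=(Q,0,\dots,0)+O(tQ)$. It follows that $u_1-g(u_2)\ge V_1-C|V_2|\ge Q/(2\eps)$ in $[0,T_0]$, after reducing $T_0$ if necessary. Thus
\begin{equation}\label{wlow}
w(u(t))\ge\min\Big\{1,\ c\int_0^t\big(A(s)+m(a_*,s)\big)ds\Big\}.
\end{equation}

\emph{Step 4: growth.} Let $k$ be large, $L_i=L_i(s_{k-1})$ and $\bar r=\bar r_k=\min\{r(s_{k-1}),4^k\}$. By \eqref{series}, $\sum_k2^k/\bar r_k<\infty$. In particular $\bar r\ge2^k$ for large $k$. Put $p=k$ if $L_1\ge\bar r$, and $p=1$ otherwise. We claim that
\begin{equation}\label{growth}
0<y\le s_k,\quad A(t_0)\ge y\quad\Longrightarrow\quad A(t_0+Cp/\bar r)\ge2^py,
\end{equation}
as long as $t_0+Cp/\bar r\le T_0$.

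Suppose first that $L_1\ge\bar r$. For $0\le i\le k$ the points $y_i=\bar r^{\,i}y$ satisfy $y_i\le4^{k^2}s_k\le s_{k-1}\le a_*$. By \eqref{concave}, $P(b,[y_i,1])=1$ for $b\ge y_{i-1}$. Let $\tau=16k/\bar r\le1$. Applying \eqref{tails} $k$ times gives
$$m(y_k,t_0+\tau)\ge\frac{(\tau/2)^k}{k!}\ge(8/\bar r)^k .$$
If $A(t_0+2\tau)<2^ky$, then \eqref{Aprime} gives $A'\ge\frac12y_k(8/\bar r)^k=\frac128^ky$ in $[t_0+\tau,t_0+2\tau]$. Then $A(t_0+2\tau)\ge8^ky/\bar r\ge2^ky$, a contradiction.

Suppose now that $L_1<\bar r$. Then $L_2\ge\bar r^2$, or $L_3\ge\bar r^2$, or $L_2L_3\ge\bar r^3$. Let $\tau=B/\bar r$, where $B\ge1$ is a constant to be chosen and $k$ is so large that $3\tau\le1$. Assume that $A(t_0+3\tau)<2y$.

By \eqref{tails}, $m(a_*,t)\ge\frac12\tau L_3y$ for $t\ge t_0+\tau$. So \eqref{Aprime} gives $c\tau^2L_3<1$. Consequently $c\tau(1+\tau L_3)y\le Cy\le s_{k-1}$. By \eqref{wlow} and \eqref{concave}, we then have $\omega_2(w)\ge c\tau(1+\tau L_3)L_2y$ for $t\ge t_0+2\tau$. Integrating \eqref{Aprime} over $[t_0+2\tau,t_0+3\tau]$, we find
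$$1>c\,(\tau^2L_3+\tau^2L_2+\tau^3L_2L_3)\ge cB^2,$$
with $c$ independent of $B$. This is false for large $B$, and \eqref{growth} is proved.

By repeated use of \eqref{growth}, $A$ passes from $s_{k+1}$ to $s_k$ in a time at most $C2^k/\bar r_k$. Choose a large $k_0$ such that the sum of these times over $k\ge k_0$ is at most $T_0$. Then $A(T_0)\ge s_{k_0}$ for every $\theta$, as required.
\end{proof}

\section{Nonexistence}\label{sec6}

The following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{nonex}
Suppose that \eqref{E} fails. Assume $(H_1)$ with $f_0=\frac12(\delta_0+\delta_{1/2})$ and $u_0=0$, and let $\kappa_x=\delta_x$ and $\lambda=1$. Then there are admissible $\cG$, $\cS$ and $P$ for which \eqref{system}--\eqref{IBC} has no solution in $[0,T']$, for any $T'\in(0,T]$. Moreover $\cG$ and $\cS$ are nonincreasing in $a$ and vanish at $a=1$, $\cS$ is Lipschitz in $u$, and $P(b,[b,1])=1$.
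\end{theorem}

The idea is as follows. Each point $x$ stores a number $z(x,t)\in[-1,1]$ as a displacement $\beta(t)z$ of a Dirac mass. Since \eqref{E} fails, $\beta$ can start from $0$, so that $z$ has no prescribed initial value. Through $u_1$, the point $x$ can read the averages of $z$ and of $1-z^2$ over a small cube containing it. The term $\cS$ changes $z$ unless both averages are small enough. Smaller cubes are examined at earlier times. This forces $z$ to oscillate between $\pm1$ at every scale, which no measurable function does.

\subsection*{The schedule}
Fix a closed cube $Q\subset\Omega$ of side $\ell_0$, and put
$$\eta_k=16^{-k},\qquad\ell_k=\ell_0\eta_k^{3n+4},\qquad\tau_k=\ell_k^2\eta_k^{-4},\qquad t_k=\sum_{i\ge k}8\eta_i^{-3n}\tau_i .$$
Then $t_k\le C\eta_k^{2n+3}$. We only use $k\ge k_0\ge1$, where $t_{k_0}\le\min\{T,1/100\}$.

The \emph{cells of level $k$} are the cubes of side $\ell_k$ which tile $Q$. Each is a union of cells of level $k+1$. We index them by vectors in $\mathbb Z^n$ and divide them into $\eta_k^{-3n}$ classes, according to the index modulo $\eta_k^{-3}$.

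The interval $(t_{k+1},t_k]$ is divided into \emph{steps} of length $4\tau_k$, two consecutive ones for each class. During these two steps the cells of the class are called \emph{active}. In the first step we put $\psi(z)=1-z^2$, and in the second $\psi(z)=z$. Each step consists of four phases of length $\tau_k$: \emph{amplification}, \emph{emission}, \emph{pause} and \emph{reset}, in this order.

We number all the steps $j=1,2,\dots$ backwards in time. In step $j$ we omit the subscript $k$ from $\eta$, $\ell$ and $\tau$. We write $\mathbf 1_j(x)$ for the indicator of the union of the active cells, and $\chi_j(t)$ for the distance from $t$ to the complement of the emission phase.

\subsection*{The amplitude}
Let $h_1>h_2>\dots$ be negative powers of $2$, to be chosen below. Since \eqref{E} fails, $\sum_i1/r_0(2^{-i})<\infty$. We require that
\begin{equation}\label{c1}
\sum_{2^{-i}<h_j}1/r_0(2^{-i})\le\tau .
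\end{equation}
We define $\beta=\beta_1+\beta_3$, where $\beta_1$ and $\beta_3$ are nondecreasing and tend to $0$ as $t\to0$. They are constant outside the amplification phases. In the amplification phase of step $j$, $\beta$ grows from $h_{j+1}$ to $h_j$ by successive doublings, and is then constant.

The doubling from $s$ to $2s$ takes the time $1/r_0(s)$. If $r_0(s)=L_1(s)$, it is done by a linear increase of $\beta_1$. Otherwise it is done by $\beta_3$, with the profile $s(3\xi^2-2\xi^3)$, $0\le\xi\le1$. Thus $\beta_3'$ is continuous, and
\begin{equation}\label{beta}
0\le\beta_1'\le\omega_1(\beta),\qquad0\le\beta_3'\le2\sqrt{\beta\,\omega_3(\beta)},\qquad|\beta_3''|\le6\,\omega_3(\beta).
\end{equation}

\subsection*{The coefficients}
Let $\zeta_1,\zeta_2$ be nonincreasing Lipschitz functions, with $\zeta_1=1$ on $[0,\frac14]$, $\zeta_1=0$ on $[\frac12,1]$, $\zeta_2=1$ on $[0,\frac58]$ and $\zeta_2=0$ on $[\frac34,1]$. Let $\phi_0$ be Lipschitz, with $|\phi_0|\le\frac12$, $\phi_0=0$ on $[0,\frac58]$, $\phi_0(\frac34)=-\frac12$ and $\phi_0(1)=\frac12$. Let $\varrho(t)$ be the indicator of the amplification phases. In step $j$ we put
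$$Z(b,t)=\max\Big\{-1,\min\Big\{1,\frac{b-5t}{\beta(t)}\Big\}\Big\},\qquad\alpha_i(x,t)=\omega_i(h_j)\mathbf 1_j(x)\chi_j'(t)\quad(i=1,3).$$
With $Z=Z(b,t)$ we define
\begin{gather*}
g_2=2+2e^t\zeta_1(b)\,\alpha_1\psi(Z),\qquad g_1=4-g_2+2e^t\zeta_1(b)\,\beta_1'Z+\varrho\,\phi_0(b),\\
\pi=2e^t\big(\beta_3''Z+\alpha_3\psi(Z)\big),
\end{gather*}
and then
\begin{align*}
\cG&=\zeta_1(a)g_1+\zeta_2(a)g_2,\\
P(b,\cdot)&=\zeta_1(b)\big[(\tfrac12+\pi)\delta_1+(\tfrac12-\pi)\delta_{3/4}\big]+(1-\zeta_1(b))\delta_b,\\
\cS&=\zeta_1(a)\big[1+\beta\theta_+(1-Z(a,t))-\beta\theta_-(1+Z(a,t))\big].
\end{align*}
For $t\notin(0,t_{k_0}]$ we set $\cG=\cS=0$ and $P(b,\cdot)=\delta_b$.

It remains to define the rates $\theta_\pm(x,t,u_1)$. Let $\bar u$ be the solution of Lemma \ref{smol} in $[0,t_{k_0}]$ with $q=\cF[\bar f]$, where
$$\bar f_t=\tfrac12e^{-t}\delta_{5t}+\tfrac12\delta_{1/2+2t}+\tfrac14(1-e^{-t})(\delta_{3/4}+\delta_1).$$
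Let $H_0(x,t)$ be the heat kernel of $\eps\partial_t-d_1\Delta$ in $\R^n$. For $t$ in the reset phase of step $j$ we put
$$E_j=\tfrac12C_\cF\mu_0\,\omega_1(h_j)+F(\tfrac34)\,\omega_3(h_j),\qquad\Gamma_j(t)=-\frac{E_j\ell^n}\eps\int H_0(0,t-s)\chi_j(s)\,ds .$$
Here $\tau\le t-s\le3\tau$ on the support of $\chi_j$, and $\ell/\sqrt\tau=\eta^2$. Hence
\begin{equation}\label{Gamma}
cE_j\tau^2\eta^{2n}\le|\Gamma_j|\le CE_j\tau^2\eta^{2n}.
\end{equation}
For $x$ in an active cell, let $\xi(x)\in[0,1]$ be its rescaled first coordinate in that cell. We set
$$\hat p=\frac{u_1-\bar u_1(x,t)}{\Gamma_j(t)},\qquad\Lambda=\frac1\tau\log\frac2\eta,\qquad\vartheta(p)=\Lambda\min\big\{1,\ \eta^{-2}(p-2\eta-\eta\xi)^+\big\}.$$
The rates $\theta_\pm$ vanish except on the active cells during the reset phase, where
$$\begin{cases}\theta_+=\vartheta(\hat p),\quad\theta_-=0&\text{if }\psi(z)=1-z^2\\ \theta_\pm=\mathbf 1_{\{\xi<1/2\}}\,\vartheta(\mp\hat p-\frac12)&\text{if }\psi(z)=z.\end{cases}$$

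We now choose the $h_j$. Besides \eqref{c1} we require that
\begin{equation}\label{c2}
e_j:=\sqrt{h_j\,\omega_3(h_j)}+E_{j+1}\le t_k\tau^2E_j,\qquad h_j\Lambda\le\min\Big\{\frac1{2j},\ \eta^2\min_t|\Gamma_j(t)|\Big\}.
\end{equation}
Since $r_0(s)\to\infty$ as $s\to0$, both $h_j/E_j$ and $\sqrt{h_j\omega_3(h_j)}/E_j$ tend to $0$ with $h_j$. So these conditions hold if $h_1,h_2,\dots$ are successively taken small enough. We also take $h_1$ so small that $0\le g_1,g_2\le4$ and $|\pi|\le\frac12$.

The data are admissible. Indeed, by \eqref{concave},
$$\omega_i(\beta)|Z(b,t)-Z(b',t)|\le2\omega_i(|b-b'|).$$
Together with \eqref{beta}, this gives $(H_4)$ for $\cG$, and $(H_5)$. By \eqref{c2}, $0\le\cS\le2$ and $\cS$ is Lipschitz in $u$. Both $\cG$ and $\cS$ are nonincreasing in $a$, and $\cG$ is Lipschitz in $a$. Finally, in step $j$ the function $\cS-\zeta_1$ is $C\Lambda$-Lipschitz in $a$ and bounded by $1/j$. So $\cS$ is uniformly continuous in $a$.

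\subsection*{The form of a solution}
From now on we suppose that $(f,u)$ is a solution in $[0,T']$, and we may assume that $T'\le t_{k_0}$. Fix $x$ outside a null set. The velocity $v=v[f,u]_x$ is continuous and nonincreasing in $a$. It takes values in $[0,10]$ and vanishes for $a\ge\frac34$.

Let $A_1=5t+y$ and $A_2=\frac12+2t+y_2$ be the characteristics of $v$ issued from $0$ and $\frac12$. They remain in $[0,\frac14]$ and $[\frac12,\frac58]$, respectively. Let $m(t)=\frac12\int_0^te^{-s}\pi\,ds$, with $\pi$ evaluated at $b=A_1(s)$. The curve
$$\tfrac12e^{-t}\delta_{A_1}+\tfrac12\delta_{A_2}+\tfrac14(1-e^{-t})(\delta_{3/4}+\delta_1)+m\,(\delta_1-\delta_{3/4})$$
solves the linear equation \eqref{weak}. By Corollary \ref{linuniq} it is equal to $f_{x,t}$. In particular $z(x,t)=Z(A_1,t)$ is measurable in $x$. Inserting this expression for $f$ in \eqref{velocity}, we obtain
\begin{equation}\label{ode}
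y'=\beta_1'z+\varrho m+\beta\theta_+(1-z)-\beta\theta_-(1+z),\qquad m'=\beta_3''z+\alpha_3\psi(z),\qquad y_2'=\alpha_1\psi(z).
\end{equation}

\begin{lemma}\label{form}
In step $j$ we have
$$y=\beta z,\qquad m=\beta_3'z+\omega_3(h_j)\mathbf 1_j\chi_j\psi(z),\qquad y_2=\omega_1(h_j)\mathbf 1_j\chi_j\psi(z),$$
and $z'=\theta_+(1-z)-\theta_-(1+z)$.
\end{lemma}

\begin{proof}
In an emission phase $y$ and $\beta$ are constant, and hence so is $z$. So $m$ and $y_2$ return to the values they had at the beginning of that phase. They are constant in the pause and the reset. This gives the formula for $y_2$.

In an amplification phase put $\nu=m-\beta_3'z$. By \eqref{ode}, $z'=\mathbf 1_{\{|y|<\beta\}}\nu/\beta$ and $\nu'=-\beta_3'z'$ almost everywhere. Hence $|\nu|$ is nonincreasing. At both ends of the phase $\nu=m$. So the value of $|m|$ at the beginning of a step is at most its value at the beginning of any earlier step. Since $m\to0$ as $t\to0$, these values are all zero. Thus $\nu=0$, which gives the formula for $m$.

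It follows that $y'=\beta'z+\beta\theta_+(1-z)-\beta\theta_-(1+z)$ in all phases. Therefore $(y-\beta)'\le0$ where $y>\beta$, and $(y+\beta)'\ge0$ where $y<-\beta$. Since $y$ and $\beta$ tend to $0$ as $t\to0$, we conclude that $|y|\le\beta$. Hence $y=\beta z$, and the equation for $z$ follows.
\end{proof}

\subsection*{The monomers measure averages}
We write $\av_I$ for the average over $I$.

\begin{lemma}\label{signal}
Let $k$ be large and let $I$ be a cell of level $k$ which is active in step $j$. Let $p$ be the value of $\av_I\psi(z)$ in the emission phase. Then $|\hat p-p|\le\eta^2$ on $I$ throughout the reset phase.
\end{lemma}

\begin{proof}
The constants below do not depend on $j$. We have $F'(\frac12)=-C_\cF\mu_0$ and $F(1)=0$. So Lemma \ref{form} and \eqref{beta} give, at all times up to the end of step $j$,
$$q:=\cF[f]-\cF[\bar f]=-E_j\mathbf 1_j\chi_j\big(\psi(z)+O(t_k)\big)+O(e_j).$$
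Let $W=\eps^{-1}\int_0^t\cT_1(t-s)q(s)\,ds$. By \eqref{c2}, $|W|\le CE_j\tau^2$ at these times. Subtracting the Duhamel formulae for $u$ and $\bar u$ and using Gronwall's lemma, we obtain $|u-\bar u|\le CE_j\tau^2$. The same formulae then give $|u_1-\bar u_1-W|\le Ct_kE_j\tau^2$.

Let $H$ be the kernel of $\cT_1$. For $x'\in Q$, the function $H(\cdot,x',\cdot)-H_0(\cdot-x',\cdot)$ solves the heat equation with zero initial value. Its Neumann and Robin boundary data are $O(t)$, uniformly in $x'$. By the comparison principle it is itself $O(t)$. Altogether, for $x\in I$ and $t$ in the reset phase,
$$u_1-\bar u_1=-\frac{E_j}\eps\iint H_0(x-x',t-s)\,\mathbf 1_j(x')\,\chi_j(s)\,\psi(z(x',s))\,dx'\,ds+O(t_kE_j\tau^2).$$
By \eqref{Gamma} and the bound $t_k\le C\eta^{2n+3}$, the error term is $O(\eta^3)|\Gamma_j|$.

For $x'\in I$ we have $H_0(x-x',t-s)=H_0(0,t-s)(1+O(\eta^4))$. So $I$ contributes $\Gamma_j\,(p+O(\eta^4))$. The other active cells are translates of $I$ by $\eta^{-3}\ell\,i$, with $i\in\mathbb Z^n\setminus\{0\}$. Their distance from $x$ is at least $c|i|\sqrt\tau/\eta$. They contribute at most $|\Gamma_j|\sum_{i\ne0}e^{-c|i|^2/\eta^2}=O(\eta^3)|\Gamma_j|$. Thus $|\hat p-p|\le C\eta^3\le\eta^2$ for large $k$.
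\end{proof}

\begin{lemma}\label{cell}
Let $k$ be large and let $I$ be a cell of level $k$. At time $t_k$,
\begin{equation}\label{after}
\av_I(1-z^2)\le14\eta_k,\qquad|\av_Iz|\le\tfrac12+4\eta_k .
\end{equation}
If $\av_I(1-z^2)\le\eta_k$ and $|\av_Iz|\le\frac12+\eta_k$ at time $t_{k+1}$, then $z$ does not change on $I$ during $[t_{k+1},t_k]$.
\end{lemma}

\begin{proof}
On $I$ the function $z$ changes only in the reset phases of the two steps in which $I$ is active. Suppose that during such a phase the argument of $\vartheta$ stays within $\eta^2$ of a number $p$. Then $\vartheta\equiv0$ where $\eta\xi\ge p-2\eta+\eta^2$, and $\vartheta\equiv\Lambda$ where $\eta\xi\le p-2\eta-2\eta^2$. The remaining points have relative measure at most $3\eta$. In particular $\vartheta\equiv0$ on all of $I$ if $p\le\eta$, and $\vartheta\equiv\Lambda$ on all of $I$ if $p\ge4\eta$. By Lemma \ref{signal}, this proves the last assertion.

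Where $\theta_\pm\equiv\Lambda$ and $\theta_\mp\equiv0$, the final value of $z$ is within $2e^{-\Lambda\tau}=\eta$ of $\pm1$, so that $1-z^2\le2\eta$. In each step only one of the two rates can be nonzero on $I$. So each step increases $\av_I(1-z^2)$ by at most $5\eta$. If this average is at least $4\eta$ before the first step, it is at most $2\eta$ afterwards. Hence it is at most $9\eta$ after the first step, and at most $14\eta$ after the second.

Let $\bar z$ be the value of $\av_Iz$ before the second step. By symmetry we may assume that $\bar z\ge0$. If $\bar z\le\frac12+\eta$, nothing changes. Otherwise $z$ can only decrease, by at most $2$ and on at most half of $I$. The new average then lies in $[\bar z-1,\bar z]\subset[-\frac12,\bar z]$. If $\bar z\ge\frac12+4\eta$, then $z\le-1+\eta$ on half of $I$ at the end of the step, and the new average is at most $\eta$. This proves \eqref{after}.
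\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $k$ be large. A cell of level $k$ is a union of cells of level $k+1$, and $14\eta_{k+1}\le\eta_k$. So \eqref{after} for level $k+1$ shows that every cell of level $k$ satisfies the hypothesis of the last assertion of Lemma \ref{cell}. Hence $z(\cdot,t_k)=z(\cdot,t_{k+1})$ a.e.\ in $Q$.

Thus a single measurable function $z$ satisfies \eqref{after} on all cells of all large levels. The first inequality implies that $z^2=1$ a.e.\ in $Q$. By Lebesgue's differentiation theorem, the second implies that $|z|\le\frac12$ a.e.\ in $Q$. This contradiction shows that no solution exists.
\end{proof}

\appendix
\section{Weighted Wasserstein norms}\label{app}

\begin{lemma}\label{appl}
Let $\nu,\nu'\in X$, $\mu=\nu-\nu'$ and $R\ge1$. Let $g$ be a bounded Borel function on $[0,1]$.
\begin{itemize}
\item[$(i)$] $\cW_1(\nu,\nu')\le\|\mu\|_R\le R\,\cW_1(\nu,\nu')$.
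\item[$(ii)$] If $|g(b)-g(b')|\le A|b-b'|+e$ and $\osc g\le B$, then $|\pair g\mu|\le\max\{A/R,B\}\|\mu\|_R+e$.
\item[$(iii)$] If $|g(b)-g(b')|\le\omega(|b-b'|)$ for a modulus $\omega$, then $|\pair g\mu|\le\omega(\cW_1(\nu,\nu'))$.
\end{itemize}
\end{lemma}

\begin{proof}
A $1$-Lipschitz function on $[0,1]$ belongs to $\cB_R$, and every element of $\cB_R$ is $R$-Lipschitz. So $(i)$ follows from the Kantorovich--Rubinstein formula $\cW_1(\nu,\nu')=\sup\{\pair\phi\mu:\Lip\phi\le1\}$.

For $(ii)$ put $\tilde g(b)=\inf_{b'}\{g(b')+A|b-b'|\}$. Then $\Lip\tilde g\le A$, $\osc\tilde g\le B$ and $0\le g-\tilde g\le e$. Hence $|\pair{\tilde g}\mu|\le\max\{A/R,B\}\|\mu\|_R$ and $|\pair{g-\tilde g}\mu|\le e$.

For $(iii)$, integrate the hypothesis against an optimal coupling of $\nu$ and $\nu'$ and use Jensen's inequality.
\end{proof}

\end{document}
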